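\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\spt}{spt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Multi-agent matching problems with an arbitrary contract space: Monge solutions and a sharp condition for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that multi-marginal optimal transport problems of matching type have Monge solutions when the contracts range over an arbitrary compact set and carry an arbitrary upper semicontinuous common payoff. The theorem of Pass and its extension by Kim and Pass rest on a first order condition for the contract, which is not available here. We show that a secondary variational problem selects exactly one optimizer, which is a Monge solution, and we find a necessary and sufficient condition on the surplus for uniqueness. In particular, Monge solutions exist for every convex function of the sum, and for constrained barycenters on Riemannian manifolds.

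We also show by examples that, in this generality, the twist conditions alone do not give Monge solutions.
\end{abstract}

\section{Introduction}

Multi-marginal optimal transportation asks for the best way to couple several distributions of mass at once. Let $m\ge2$ and let $\mu_1,\dots,\mu_m$ be Borel probability measures with compact supports $X_i$ in open sets $M_i\subseteq\R^{n_i}$. Given a continuous surplus $b$, one maximizes
\begin{equation}\tag{MK}\label{MK}
\int_X b(x_1,\dots,x_m)\,d\gamma
\end{equation}
over the probability measures $\gamma$ on $X=X_1\times\dots\times X_m$ with marginals $\mu_i$. An optimizer is a \emph{Monge solution} if it is concentrated on a graph over $x_1$.

We study the surpluses of the team matching models of Carlier and Ekeland \cite{CE} and of Chiappori, McCann and Nesheim \cite{CMN}:
\begin{equation}\label{hp}
b(x_1,\dots,x_m)=\max_{z\in Z}\Big\{\sum_{i=1}^m f_i(x_i,z)+g(z)\Big\}.
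\end{equation}
A team consists of one agent from each of $m$ populations and chooses a contract $z\in Z\subseteq\R^n$. The agent $x_i$ values it at $f_i(x_i,z)$. The common payoff $g$ is usually absorbed in $f_1$; we keep it separate because it will have no regularity. This class contains the quadratic surplus of Gangbo and \'Swi\c{e}ch \cite{GS} and the strictly convex functions of the sum treated by Heinich \cite{H}.

Pass \cite[Theorem 4.1 and its corollaries]{P} proved that \eqref{MK} has a unique solution, of Monge type, if $\mu_1$ is absolutely continuous, the $f_i$ are $C^2$, non-degenerate and twisted, $Z$ is open, $g=0$, and each team has a unique, non-degenerate optimal contract. Kim and Pass \cite[Section 5]{KP1} derived this from their condition of twist on splitting sets. They need only semiconvex, twisted $f_i$ and a manifold $Z$ without boundary. Later work covers Riemannian manifolds \cite{KP2}, $p$-Wasserstein barycenters \cite{BFR}, spaces with Ricci curvature bounds \cite{HLZ} and sub-Riemannian manifolds \cite{Lin}. Pass and Vargas-Jim\'enez \cite{PV} weaken the twist on splitting sets when several marginals are regular.

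In these results the contract determines the team. This fails once a constraint on $z$ binds, which is a natural situation: $Z$ is a square in the computations of \cite{COO}, for example. Let $f_i=-|x_i-z|^2$ and let $Z$ be a segment in the plane. The normal components of the $x_i$ can then be matched arbitrarily, so uniqueness fails, and with it the conditions of \cite{KP1,PV}. The same happens for convex functions of the sum that have flat directions. It is not clear that any Monge solution survives.

Our main result, Theorem \ref{main}, is that one always does. We allow \emph{any} compact $Z$ and \emph{any} upper semicontinuous $g$, and only $\mu_1$ has to be absolutely continuous. Exactly one optimizer maximizes $\int|\sum_iD_zf_i|^2d\gamma$, and it is a Monge solution. It is the limit of the optimizers obtained when the constraint is replaced by a quadratic penalty. Moreover, Monge solutions are dense among all optimizers. In the setting of \cite{P} the secondary functional vanishes on every optimizer, and we recover uniqueness.

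We then decide when the solution is unique. Call $z$ a \emph{kink} if $g$, extended by $-\infty$ outside $Z$, has more than one proximal supergradient at $z$. For non-degenerate, twisted $f_i$, Theorem \ref{unique} says that uniqueness holds for all marginals with $\mu_1$ absolutely continuous if and only if Lebesgue almost no team has a kink among its optimal contracts. This condition is strictly weaker than twist on splitting sets.

In Theorem \ref{main} we assume, besides the twist conditions, that $f_1$ is non-degenerate at the kinks. In view of \cite{KP1} one would like to remove this assumption, but that is impossible: we give a $C^\infty$ example, with $Z$ a square, which has no Monge solution. Nor can $C^{1,1}$ dependence on $z$ be relaxed to $C^{1,\alpha}$, or absolute continuity of $\mu_1$ to vanishing on sets of lower dimension.

The proof has two ingredients. The first is that the agents of an absolutely continuous population who sign a given contract spread out in \emph{every} direction in which any other population can spread. This follows from a volume inequality for translations of the faces of a convex function. Gigli \cite{Gi} and Aussedat \cite{Au} described the directions in which \emph{some} optimal plan can split the mass of a given measure; the point here is that each absolutely continuous target realizes all of them. The second ingredient is the absolute continuity of conditional measures on faces. This is a theorem of Caravenna and Daneri \cite{CD}, which we reprove briefly from the same inequality. The finite approximation behind the inequality is in the spirit of theirs. Together the two facts reduce the problem, contract by contract, to that of \cite{GS}. Selection by a secondary problem is an idea from the $L^1$ theory \cite{AP}.

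Section 2 contains the assumptions and some standard facts. Section 3 describes the agents who sign a given contract. Section 4 proves the main results, and Section 5 gives applications and counterexamples.

\section{Preliminaries}

\subsection{Definitions and assumptions}

From now on $Z\subset\R^n$ is non-empty and compact, and $g:Z\to\R$ is upper semicontinuous. Only the values of $f_i$ for $z$ near $Z$ matter. After multiplying by a cutoff, we assume that $f_i$ is defined on $M_i\times\R^n$ and vanishes for large $|z|$. We write
\[
f(x,z)=\sum_if_i(x_i,z),\qquad \lambda(x,z)=D_zf(x,z).
\]
Lebesgue measure is denoted by $|\cdot|$ and Hausdorff measure by $\Hd^k$. For a convex set $A$, $\dir A$ is the linear span of $A-A$.

For $z\in Z$, let $N(z)$ be the convex set of those $p\in\R^n$ for which, for some $C\geq 0$,
\begin{equation}\label{normal}
g(z')\le g(z)-p\cdot(z'-z)+C|z'-z|^2\qquad\text{for all }z'\in Z.
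\end{equation}
Set $V(z)=\dir N(z)$ and $k(z)=\dim V(z)$. The set of \emph{kinks} is $K=\{z\in Z:k(z)\ge1\}$. An interior point of $Z$ near which $g$ is semiconvex is not a kink. If $g=0$, then $N(z)$ is the proximal normal cone of $Z$, and $K$ consists of the points where a ball touches $Z$ from outside.

Our hypotheses are the following.
\begin{description}
\item[A1] Each $f_i$ is $C^1$, and $D_zf_i$ is Lipschitz in $z$, locally uniformly in $x_i$.
\item[A2] For each $x_1$, the map $z\mapsto D_{x_1}f_1(x_1,z)$ is injective on $Z$.
\item[A3] For $i\ge2$ and $z\in Z$, the map $x_i\mapsto D_zf_i(x_i,z)$ is injective.
\item[A4] $f_1$ is $C^2$ near $M_1\times K$, and $D^2_{zx_1}f_1$ has rank $n$ on $M_1\times K$.
\end{description}
These follow from hypotheses \textbf{H1}, \textbf{H4} and \textbf{H5} of \cite{P}. Nothing corresponds to \textbf{H2} and \textbf{H3} there. We let $L$ be a common Lipschitz constant of the maps $D_zf_i(x_i,\cdot)$, $x_i\in X_i$.

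\begin{lemma}\label{kinks}
The set $K$ is $\sigma$-compact. There are convex functions $\psi_l:\R^n\to\R$, $l\in\mathbb N$, such that for each $z\in Z$ we have $V(z)\subseteq\dir\partial\psi_l(z)$ for some $l$.
\end{lemma}

\begin{proof}
Let $N_l(z)$ be the set of $p$ with $|p|\le l$ that satisfy \eqref{normal} with $C=l$. These sets increase to $N(z)$. By upper semicontinuity, $\{(z,p):p\in N_l(z)\}$ is compact. Hence so are the sets $\{z:\operatorname{diam}N_l(z)\ge1/l\}$, whose union is $K$.

For $p\in N_l(z)$, the affine function $z'\mapsto l|z|^2-g(z)+(p+2lz)\cdot(z'-z)$ lies below $l|\cdot|^2-g$ on $Z$ and touches it at $z$. This family of functions has bounded slopes. It is non-empty, since $0\in N_l(z)$ at a maximum point of $g$. Its supremum $\psi_l$ is therefore finite and convex, and $N_l(z)+2lz\subseteq\partial\psi_l(z)$. Finally, $\dir N_l(z)=V(z)$ for large $l$.
\end{proof}

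\subsection{Equilibria and prices}

Following \cite{CE}, we keep track of contracts as well as teams. An \emph{equilibrium} is a probability measure $\Gamma$ on $X\times Z$ that maximizes
\[
P(\Gamma)=\int\big(f(x,z)+g(z)\big)\,d\Gamma
\]
among those with $x_i$-marginals $\mu_i$. Since $P$ is weakly upper semicontinuous, the equilibria form a non-empty, compact, convex set. An optimal contract can be chosen as a Borel function of the team, so the solutions of \eqref{MK} are exactly the $X$-marginals of equilibria.

We write $\nu$ for the law of $z$, $\pi_i$ for the law of $(x_i,z)$, and $\mu_i^z$ for the conditional law of $x_i$ given $z$. Note that $P(\Gamma)$ depends only on the $\pi_i$.

The next lemma is essentially contained in \cite{CE}. If $\phi+\frac L2|\cdot|^2$ is convex, then $\partial\phi(z)$ means $\partial(\phi+\frac L2|\cdot|^2)(z)-Lz$.

\begin{lemma}\label{prices}
Assume \textbf{A1}, \textbf{A2} and that $\mu_1$ is absolutely continuous. There are a Borel map $\zeta:M_1\to Z$ and functions $\phi_i$ on $\R^n$, with $\phi_i+\frac L2|\cdot|^2$ convex and $\sum_i\phi_i+g\le0$ on $Z$, such that for every equilibrium $\Gamma$ and $\Gamma$-a.e. $(x,z)$:
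\begin{enumerate}
\item $z=\zeta(x_1)$, and $z$ is the only optimal contract for $x$;
\item $z$ maximizes $f_i(x_i,\cdot)-\phi_i$ on $\R^n$, and so $D_zf_i(x_i,z)\in\partial\phi_i(z)$;
\item $\sum_i\phi_i(z)+g(z)=0$, and so $\sum_i\partial\phi_i(z)\subseteq N(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality \cite{Ke}, there are continuous functions $u_i$ on $X_i$ with $\sum_iu_i(x_i)\ge b(x)$, and with equality on the support of every optimizer. Put
\begin{equation}\label{phi}
\phi_i(z)=\max_{x_i\in X_i}\{f_i(x_i,z)-u_i(x_i)\}.
\end{equation}
Then $\sum_i\phi_i+g\le0$ on $Z$. Every equilibrium is concentrated on the set where $f(x,z)+g(z)=\sum_iu_i(x_i)$. On that set each $x_i$ attains the maximum in \eqref{phi} and $\sum_i\phi_i(z)+g(z)=0$. This gives (2) and (3); the inclusion in (3) follows by adding the subgradient inequalities of the $\phi_i$.

The function
\begin{equation}\label{u}
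u(x_1)=\max_{z\in Z}\{f_1(x_1,z)-\phi_1(z)\}
\end{equation}
is locally Lipschitz on $M_1$. Let $\zeta(x_1)$ be a Borel choice of maximizer. Where $u$ is differentiable, every maximizer satisfies $Du(x_1)=D_{x_1}f_1(x_1,z)$, so it equals $\zeta(x_1)$ by \textbf{A2}. This gives (1).
\end{proof}

Thus $\nu=\zeta_\#\mu_1$ and $\pi_1$ are the same for all equilibria, and each solution of \eqref{MK} comes from exactly one equilibrium. The measures $\pi_i$, $i\ge2$, may depend on the equilibrium.

\subsection{Purification}

We will use the following form of a standard randomization argument. It holds for any compact metric spaces $X_i$ and $Z$.

\begin{lemma}\label{purify}
Let $\Gamma$ be a probability measure on $X\times Z$ such that $z=\zeta(x_1)$ a.e. Suppose that for $\nu$-a.e. $z$, either $\mu_1^z$ has no atoms or $\mu_2^z,\dots,\mu_m^z$ are Dirac masses. Then $\Gamma$ is a weak limit of measures that are concentrated on graphs over $x_1$ and have the same marginals $\pi_i$.
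\end{lemma}

\begin{proof}
Partition $X_1$ into finitely many Borel cells of diameter less than $\delta$. Let $s(x_1)$ be the pair formed by the cell of $x_1$ and $\zeta(x_1)$. Given $s$, either $x_1$ has a non-atomic law or $x'=(x_2,\dots,x_m)$ is determined. Identify $X_1$ with a Borel subset of $\R$, and let $t(x_1)$ be the value at $x_1$ of the conditional distribution function of $x_1$ given $s$. In the first case, $t$ is uniform on $[0,1]$ given $s$.

There is a Borel map $R$ such that $R(s,\cdot)$ pushes Lebesgue measure on $[0,1]$ to the conditional law of $x'$ given $s$ \cite[Lemma 3.22]{Ka}. We take $R(s,\cdot)$ constant when this law is a Dirac mass. Replacing $x'$ by $R(s(x_1),t(x_1))$ preserves the laws of $(x_1,z)$ and of $(s,x')$. The new measure therefore has the same $\pi_i$, and it is within Wasserstein distance $\delta$ of $\Gamma$.
\end{proof}

\section{Absolute continuity of the conditional measures}

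In this section we show that, for an absolutely continuous population, the agents who sign a contract $z$ fill out all $k(z)$ directions of $V(z)$. We begin with a single convex function.

Let $\Phi:\R^n\to\R$ be such that $\Phi-\frac12|\cdot|^2$ is convex, and let $T=D\Phi^*$. The point $Tw$ is the unique maximizer of $z\mapsto w\cdot z-\Phi(z)$. The map $T$ is $1$-Lipschitz, and its fibres are the \emph{faces} $T^{-1}(z)=\partial\Phi(z)$.

\begin{lemma}\label{translate}
Let $y:\R^n\to\R^n$ be a monotone Borel map and let $S(w)=w+y(Tw)$. Then $|S^{-1}(A)|\le|A|$ for every Borel set $A$.
\end{lemma}

\begin{proof}
Let $Q$ be a compact set on which $y$ is continuous, and let $z_1,z_2,\dots$ be dense in $Q$. Let $T_jw$ be the first maximizer of $w\cdot z-\Phi(z)$ among $z_1,\dots,z_j$, and put $S_j(w)=w+y(T_jw)$. If $Tw\in Q$, then $T_jw\to Tw$ by uniqueness of the maximizer, and so $S_j(w)\to S(w)$.

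Outside finitely many hyperplanes the maximum defining $T_jw$ is strict. If $w,w'$ are two such points and $T_jw\ne T_jw'$, then
\[
(S_j(w)-S_j(w'))\cdot(T_jw-T_jw')\ge(w-w')\cdot(T_jw-T_jw')>0.
\]
Thus $S_j$ is, up to a null set, an injective piecewise translation. For continuous $\eta\ge0$, Fatou's lemma gives
\[
\int_{T^{-1}(Q)}\eta(S(w))\,dw\le\liminf_j\int\eta(S_j(w))\,dw\le\int\eta(w)\,dw.
\]
By Lusin's theorem, applied to the image of a Gaussian measure under $T$, there is an increasing sequence of such sets $Q$ whose preimages cover almost all of $\R^n$. The claim follows.
\end{proof}

For a convex function $\psi:\R^n\to\R$, every selection of $\partial\psi$ is monotone. There are countably many Borel selections whose values are dense in $\partial\psi(z)$ for every $z$: project the rational points onto $\partial\psi(z)$. Part (b) below is due to Caravenna and Daneri \cite{CD}.

\begin{proposition}\label{faces}
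Let $\sigma$ be a finite, absolutely continuous measure on $\R^n$. Let $\nu=T_\#\sigma$, and let $\sigma^z$ be the conditional measures of $\sigma$ on the faces.
\begin{enumerate}
\item[(a)] If $\psi:\R^n\to\R$ is convex, then $\dir\partial\psi(z)\subseteq\dir\partial\Phi(z)$ for $\nu$-a.e. $z$.
\item[(b)] For $\nu$-a.e. $z$, $\sigma^z$ is absolutely continuous with respect to $\Hd^{d(z)}$ on $\partial\Phi(z)$, where $d(z)=\dim\partial\Phi(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Suppose not. Then there are Borel selections $y_0,y_1$ of $\partial\psi$ and a compact set $E$ with $|E|>0$ such that $y_0\circ T$ and $y_1\circ T$ are continuous on $E$, and
\[
y_1(z)-y_0(z)\notin\dir\partial\Phi(z)\qquad\text{for }z\in T(E).
\]
For $t\in[0,1]$ let $y_t=(1-t)y_0+ty_1$ and $S_t(w)=w+y_t(Tw)$. By Lemma \ref{translate}, each compact set $S_t(E)$ has measure at least $|E|$.

These sets are pairwise disjoint. Indeed, suppose $S_t(w)=S_s(w')$ with $w,w'\in E$. This point is a subgradient of the strictly convex function $\Phi+\psi$ at both $Tw$ and $Tw'$, so $Tw=Tw'=:z$. Then
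\[
(t-s)(y_1(z)-y_0(z))=w'-w\in\dir\partial\Phi(z),
\]
and so $t=s$. But $\R^n$ cannot contain uncountably many disjoint sets of positive measure.

(b) It is enough to treat a Gaussian $\sigma$, since multiplying $\sigma$ by a density multiplies the $\sigma^z$ by densities. We may assume that $\sigma^z(\partial\Phi(z))=1$ for every $z$. Consider the Borel set
\[
D=\Big\{w:\ \sup_{j\in\mathbb N}\,j^{d(Tw)}\sigma^{Tw}(B_{1/j}(w))=\infty\Big\}.
\]
By differentiation of measures, $D\cap\partial\Phi(z)$ is $\Hd^{d(z)}$-null and carries the singular part of $\sigma^z$. We must show that $|D|=0$.

If not, there are an integer $d$, Borel selections $y_0,\dots,y_d$ of $\partial\Phi$, and a compact set $E\subseteq D$ with $|E|>0$, on which $d(Tw)=d$ and the points $y_j(Tw)$ are continuous in $w$ and affinely independent. For $\theta$ in the standard $d$-simplex, put
\[
R_\theta(w)=\tfrac12\Big(w+\sum_j\theta_jy_j(Tw)\Big).
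\]
This map sends each face into itself by a homothety. Hence $R_\theta(E)$ meets each face $\partial\Phi(z)$ in an $\Hd^{d(z)}$-null set, and $\sigma^z(R_\theta(E)\setminus D)=0$ for all $z$. It follows that $|R_\theta(E)\setminus D|=0$. By Lemma \ref{translate}, $R_\theta(w)\in D$ for a.e. $w\in E$.

By Fubini's theorem, some $w\in E$ has $R_\theta(w)\in D$ for a.e. $\theta$. As $\theta\mapsto R_\theta(w)$ embeds the simplex affinely in the face of $w$, this contradicts $\Hd^d(D\cap\partial\Phi(Tw))=0$.
\end{proof}

Non-degeneracy lets us pass from the linear case to general preferences.

\begin{proposition}\label{nonlinear}
Let $M$ be a smooth manifold and $\pi$ a finite measure on $M\times\R^n$, with absolutely continuous first marginal and with second marginal $\nu$. Let $\phi+\frac L2|\cdot|^2$ be convex. Let $q(x,z)\in\R^n$ be $C^1$ on an open set of full $\pi$-measure, with $D_xq$ of rank $n$ there, and suppose that $q(x,z)\in\partial\phi(z)$ for $\pi$-a.e. $(x,z)$. Then the image of $\pi$ under $w=q(x,z)+(L+1)z$ is absolutely continuous. Furthermore:
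\begin{enumerate}
\item[(a)] if $\psi$ is semiconvex on $\R^n$, then $\dir\partial\psi(z)\subseteq\dir\partial\phi(z)$ for $\nu$-a.e. $z$;
\item[(b)] for $\nu$-a.e. $z$, the conditional law of $q$ given $z$ is absolutely continuous with respect to Lebesgue measure on the affine hull of $\partial\phi(z)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\Phi=\phi+\frac{L+1}2|\cdot|^2$. Wherever $q\in\partial\phi(z)$ we have $z=Tw$ and $q=w-(L+1)Tw$, so $(q,z)$ is a Lipschitz function of $w$. Cover the open set by countably many neighbourhoods on which, for some coordinates $x=(x',x'')$ with $x'\in\R^n$, the map $(x,z)\mapsto(q,x'',z)$ has a Lipschitz inverse. On each of them, $x$ is a Lipschitz function of $(w,x'')$, which has the same dimension as $x$. If $A\subset\R^n$ is null, the points $x$ that occur with $w\in A$ therefore form a null set. Hence $\sigma=w_\#\pi$ is absolutely continuous.

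Now $T_\#\sigma=\nu$, and $\sigma^z$ is the conditional law of $q$ translated by $(L+1)z$. Apply Proposition \ref{faces}, after adding a quadratic to $\psi$.
\end{proof}

We return to the matching problem. Call an index $j$ \emph{regular} if $\mu_j$ is absolutely continuous and \textbf{A4} holds with $f_j$ in place of $f_1$.

\begin{theorem}\label{structure}
Assume \textbf{A1}, \textbf{A2} and that $\mu_1$ is absolutely continuous. For every equilibrium and $\nu$-a.e. $z$, each of the measures $D_zf_i(\cdot,z)_\#\mu_i^z$ is concentrated on a translate of $V(z)$. If $j$ is regular, then $D_zf_j(\cdot,z)_\#\mu_j^z$ is absolutely continuous with respect to $\Hd^{k(z)}$ on that translate. In particular, $\mu_j^z$ has no atoms for $\nu$-a.e. $z\in K$.
\end{theorem}

\begin{proof}
By Lemma \ref{prices}, the $i$-th measure is concentrated on $\partial\phi_i(z)$, and $\dir\partial\phi_i(z)\subseteq V(z)$. This proves the first assertion, and also the second when $z\notin K$.

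Apply Proposition \ref{nonlinear} to the restriction of $\pi_j$ to $M_j\times K$, with $q=D_zf_j$ and $\phi=\phi_j$. Part (a), used for each function $\psi_l$ of Lemma \ref{kinks}, gives $V(z)=\dir\partial\phi_j(z)$ for $\nu$-a.e. $z\in K$. Part (b) completes the proof.
\end{proof}

\section{Monge solutions and uniqueness in the multi-marginal problem}

We can now prove the main result. The secondary functional is
\[
J(\Gamma)=\int|\lambda(x,z)|^2\,d\Gamma=\int\Big|\sum_iD_zf_i(x_i,z)\Big|^2d\Gamma .
\]

\begin{theorem}\label{main}
Let $Z$ be compact and $g$ upper semicontinuous. Assume \textbf{A1}--\textbf{A4} and that $\mu_1$ is absolutely continuous.
\begin{enumerate}
\item Exactly one equilibrium $\Gamma_*$ maximizes $J$ among all equilibria. It has the form $(Id,G_2,\dots,G_m,\zeta)_\#\mu_1$, so its $X$-marginal $\gamma_*$ is a Monge solution of \eqref{MK}.
\item Every solution of \eqref{MK} is a weak limit of Monge solutions.
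\item If $\nu(K)=0$, then $\gamma_*$ is the only solution, and $G_i=F_i\circ\zeta$ for Borel maps $F_i:Z\to X_i$.
\item If $\nu(K)>0$ and some $j\ge2$ is regular, then \eqref{MK} has infinitely many Monge solutions, and also a solution that is not of Monge type.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) A maximizer $\Gamma$ exists by compactness. Let $\gamma^z$ be the conditional law of $x$ given $z$. We claim that, for $\nu$-a.e. $z$, $\gamma^z$ maximizes $\int|\lambda(x,z)|^2d\kappa(x)$ among the measures $\kappa$ with marginals $\mu_i^z$. The objective is continuous in $(z,\kappa)$, and the pairs of probability measures on $X$ with equal marginals form a compact set. So a maximizer can be chosen as a Borel function of $(z,\gamma^z)$. Substituting it for $\gamma^z$ leaves the $\pi_i$ unchanged and gives another equilibrium, which would have a larger value of $J$ if the claim failed.

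Fix $z$ for which the claim and Theorem \ref{structure} hold, and write $q_i=D_zf_i(x_i,z)$, so that $\lambda=\sum_iq_i$. The support of $\gamma^z$ is cyclically monotone for the surplus $|\lambda|^2$ \cite[Proposition 2.3]{KP1}. Exchanging the $i$-th coordinates of two of its points $x,\tilde x$ gives
\begin{equation}\label{mono}
(q_i-\tilde q_i)\cdot(\lambda-\tilde\lambda)\ge|q_i-\tilde q_i|^2,\qquad i=1,\dots,m.
\end{equation}
In particular, the pairs $(q_1,\lambda)$ form a monotone set. By Theorem \ref{structure} it lies in the product of two translates of $V(z)$. A monotone relation on $V(z)$ is single-valued outside an $\Hd^{k(z)}$-null set \cite{AA}, and by the same theorem the law of $q_1$ does not charge this set. Hence $\mu_1^z$-a.e. $x_1$ determines $\lambda$. By \eqref{mono}, $\lambda$ determines every $q_i$. By \textbf{A3}, $q_i$ determines $x_i$ for $i\ge2$.

So the conditional law of $(x_2,\dots,x_m)$ given $(x_1,z)$ is almost surely a Dirac mass. Since $z=\zeta(x_1)$, $\Gamma$ is concentrated on a graph over $x_1$. The average of two maximizers is a maximizer, hence also lies on a graph, and so the two coincide.

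(2) For $\nu$-a.e. $z\in K$, the measure $\mu_1^z$ has no atoms. For $\nu$-a.e. $z\notin K$, each $\phi_i$ is differentiable at $z$ and $D_zf_i(x_i,z)=D\phi_i(z)$. By \textbf{A3}, for $i\ge2$ the point $x_i$ is then the unique maximizer $F_i(z)$ in \eqref{phi}. Thus Lemma \ref{purify} applies to every equilibrium. The approximating measures have the same $\pi_i$, so they are equilibria.

(3) By the proof of (2), every equilibrium satisfies $x_i=F_i(\zeta(x_1))$ a.e. for $i\geq2$.

(4) Given an equilibrium, the measure $\int(\mu_1^z\otimes\dots\otimes\mu_m^z\otimes\delta_z)\,d\nu(z)$ is another one. Under it, the law of $x_j$ given $x_1$ is $\mu_j^{\zeta(x_1)}$, which has no atoms for a.e. $x_1\in\zeta^{-1}(K)$. This solution is not of Monge type, so by (2) there are infinitely many Monge solutions.
\end{proof}

\begin{remark}
If \textbf{A3} also holds for $i=1$, then in (3) we have $\gamma_*=(F_1,\dots,F_m)_\#\nu$. Under the hypotheses of \cite{P}, the optimal contract $\overline z(x)$ is continuous in the open contract space, which can be replaced by a compact neighbourhood of $\overline z(X)$. No signed contract is then a kink, and we recover \cite[Theorem 4.1]{P} and its corollaries for compactly supported marginals. When $K$ is empty, \textbf{A4} is void and (3) is a case of the theorem of Kim and Pass. The new content of Theorem \ref{main} concerns the case $\nu(K)>0$.
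\end{remark}

The solution $\gamma_*$ is the one selected by penalization. For $\varepsilon>0$ let
\[
b_\varepsilon(x)=\max_{z\in Z,\ z'\in\R^n}\Big\{f(x,z')+g(z)-\frac{|z'-z|^2}{2\varepsilon}\Big\}.
\]
If $g=0$, this replaces the constraint by the penalty $\operatorname{dist}^2(z',Z)/2\varepsilon$.

\begin{corollary}
Under the hypotheses of Theorem \ref{main}, any solutions $\gamma_\varepsilon$ of \eqref{MK} with surplus $b_\varepsilon$ converge weakly to $\gamma_*$ as $\varepsilon\to0$.
\end{corollary}

\begin{proof}
By \textbf{A1}, $b_\varepsilon(x)=\max_{z\in Z}\{f+g+\frac\varepsilon2|\lambda|^2\}+O(\varepsilon^2)$ uniformly on $X$. Lift $\gamma_\varepsilon$ to a measure $\Gamma_\varepsilon$ on $X\times Z$ by a Borel choice of maximizer. Optimality of $\gamma_\varepsilon$ gives
\[
P(\Gamma_\varepsilon)+\tfrac\varepsilon2J(\Gamma_\varepsilon)\ge P(\Gamma_*)+\tfrac\varepsilon2J(\Gamma_*)-O(\varepsilon^2).
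\]
As $P(\Gamma_\varepsilon)\le P(\Gamma_*)$ and $J$ is bounded, we get $P(\Gamma_\varepsilon)\to P(\Gamma_*)$ and $J(\Gamma_\varepsilon)\ge J(\Gamma_*)-O(\varepsilon)$. Every limit point of $\Gamma_\varepsilon$ is therefore an equilibrium that maximizes $J$.
\end{proof}

Parts (3) and (4) of Theorem \ref{main} describe uniqueness in terms of $\nu$. We now give a condition on the surplus alone. Let
\[
B=\{x\in M_1\times\dots\times M_m:\ \text{some optimal contract for $x$ lies in }K\}.
\]
This set is $\sigma$-compact by Lemma \ref{kinks}.

\begin{theorem}\label{unique}
Suppose that $n_i=n$ and $f_i\in C^2$ for all $i$, with $D^2_{x_iz}f_i$ invertible on $M_i\times Z$. Assume \textbf{A2} and \textbf{A3}. The following are equivalent:
\begin{enumerate}
\item[(a)] $|B|=0$;
\item[(b)] \eqref{MK} has a unique solution whenever $\mu_1$ is absolutely continuous;
\item[(c)] \eqref{MK} has a unique solution whenever all the $\mu_i$ are absolutely continuous.
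\end{enumerate}
When these conditions hold, the solution in (b) is a Monge solution.
\end{theorem}

\begin{proof}
We will prove the following claim: \emph{if $\nu(K)>0$ for some marginals with $\mu_1$ absolutely continuous, then $|B|>0$ and (c) fails.}

The claim and Theorem \ref{main}(3) show that (a) implies (b), and (b) clearly implies (c). If $|B|>0$, some slice $\{x_1:(x_1,a_2,\dots,a_m)\in B\}$ contains a compact set of positive measure. Let $\mu_1$ be uniform on that set and $\mu_i=\delta_{a_i}$ for $i\ge2$. Then $\nu(K)=1$ by Lemma \ref{prices}(1), and (c) fails by the claim. It remains to prove the claim.

\emph{Step 1: a family of teams.} Put $\Lambda=L+1$. For $i\ge2$ let $\xi_i(z)$ be a Borel choice of maximizer in \eqref{phi}. Regard
\[
z=\zeta(x_1),\qquad x=(x_1,\xi_2(z),\dots,\xi_m(z)),\qquad\lambda=D_zf(x,z),\qquad w=\lambda+m\Lambda z
\]
as functions of $x_1$. By Proposition \ref{nonlinear}, $w_1=D_zf_1(x_1,z)+\Lambda z$ has an absolutely continuous law under $\mu_1$. Also $w=w_1+y(Tw_1)$, where $T$ is associated with $\phi_1+\frac\Lambda2|\cdot|^2$ and $y$ is a Borel selection of the subdifferential of $\sum_{i\ge2}(\phi_i+\frac\Lambda2|\cdot|^2)$. By Lemma \ref{translate}, the law of $w$ is absolutely continuous too.

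We next show that for $\mu_1$-a.e. $x_1$ there is $c>0$ with
\begin{equation}\label{gap}
f(x,z')+g(z')\le f(x,z)+g(z)-c|z'-z|^2\qquad\text{for all }z'\in Z.
\end{equation}
The function $u$ in \eqref{u} is locally semiconvex, so by Alexandrov's theorem we may assume it has a second order expansion at $x_1$. Let
\[
\delta=u(x_1)-f_1(x_1,z')+\phi_1(z'),\qquad e=D_{x_1}f_1(x_1,z')-D_{x_1}f_1(x_1,z).
\]
Expanding both sides of $u(x_1+h)\ge f_1(x_1+h,z')-\phi_1(z')$ gives $\delta\ge e\cdot h-C|h|^2$ for small $h$, uniformly in $z'$. Taking $h$ to be a small multiple of $e$, we get $\delta\ge c_1|e|^2$. Non-degeneracy, \textbf{A2} and compactness give $|e|\ge c_2|z'-z|$. Finally, in the decomposition
\[
f(x,\cdot)+g=\sum_i\big(f_i(x_i,\cdot)-\phi_i\big)+\Big(\sum_i\phi_i+g\Big),
\]
every term is maximized over $Z$ at $z$. This proves \eqref{gap}.

By Lusin's theorem there is a compact set $E$ with $\mu_1(E)>0$ on which $x$ and $z$ are continuous, $z\in K$, and \eqref{gap} holds with a common $c$. Fix $x_1^0\in\spt(\mu_1|_E)$, with associated values $x^0$ and $w^0$. Let $E_r=E\cap\overline B_r(x_1^0)$.

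\emph{Step 2: perturbing the teams.} Let $\varepsilon\ge0$ be so small that $\tau=(m-1)\varepsilon$ satisfies $\tau\le\frac12$ and $2m\Lambda\tau\le c/4$. Let $a=(a_2,\dots,a_m)$ be within $r$ of $(x_2^0,\dots,x_m^0)$. For small $r$ and $x_1\in E_r$, the inverse function theorem defines a team $y$ near $x^0$, continuous in $x_1$, by
\begin{equation}\label{perturb}
D_zf_i(y_i,z)=D_zf_i(a_i,z)+\varepsilon(w-w^0)\quad(i\ge2),\qquad D_zf(y,z)=\lambda.
\end{equation}
We have $y\to x^0$ uniformly as $r\to0$. Define the following functions on $Z$:
\[
\chi(z')=\tfrac{m\Lambda}2|z'|^2-w^0\cdot z'-g(z'),\qquad
\theta_i=f_i(a_i,\cdot)+\varepsilon\chi\quad(i\ge2),\qquad
\theta_1=-g-\sum_{i\ge2}\theta_i.
\]
We assert that if $r$ is small enough, depending on $\varepsilon$, then for all $z'\in Z$
\begin{equation}\label{newgap}
f_i(y_i,z')-\theta_i(z')\le f_i(y_i,z)-\theta_i(z)-c_i'|z'-z|^2,
\end{equation}
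where $c_1'=c/4$ and $c_i'=\varepsilon/2$ for $i\ge2$.

For $i=1$, write $f_1(y_1,\cdot)-\theta_1=(1-\tau)(f(x,\cdot)+g)+R$, with
\[
R(z')=f(y_1,a,z')-(1-\tau)f(x,z')+\tau\big(\tfrac{m\Lambda}2|z'|^2-w^0\cdot z'\big).
\]
By \eqref{perturb},
\begin{equation}\label{first}
D_zf(y_1,a,z)=\lambda-\tau(w-w^0)=(1-\tau)w-m\Lambda z+\tau w^0.
\end{equation}
Hence $DR(z)=0$. Also $\|D^2R\|\le2m\Lambda\tau+o(1)\le c/2$ for small $r$. So \eqref{newgap} follows from \eqref{gap}.

For $i\ge2$ and $\varepsilon=0$ we have $y_i=a_i$, and there is nothing to prove. Let $\varepsilon>0$. Since $z$ is optimal for $x$, we have $-g(z')\ge-g(z)+\lambda\cdot(z'-z)-\frac{mL}2|z'-z|^2$, and therefore
\[
\chi(z')\ge\chi(z)+(w-w^0)\cdot(z'-z)+|z'-z|^2.
\]
The function $f_i(y_i,\cdot)-f_i(a_i,\cdot)$ has gradient $\varepsilon(w-w^0)$ at $z$, and for small $r$ its Hessian has norm at most $\varepsilon$. This gives \eqref{newgap}.

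\emph{Step 3: conclusion.} Give $E_r$ the normalized measure $\mu_1$. Since $\sum_i\theta_i=-g$, \eqref{newgap} shows that $z$ is an optimal contract for $y$, so $y\in B$. It also shows that the law of $(y,z)$ is an equilibrium for its own marginals, with dual potentials $\sup_Z(f_i(\cdot,z')-\theta_i(z'))$.

Adding \eqref{newgap} for two points of $E_r$ gives $2c_i'|z-\tilde z|^2\le C|y_i-\tilde y_i|\,|z-\tilde z|$. Thus $z$ is a Lipschitz function of $y_i$ whenever $c_i'>0$. By \eqref{first} or \eqref{perturb}, so is $w$. As the law of $w$ is absolutely continuous, so is the law of $y_i$.

Taking $\varepsilon=0$, we see that the slice of $B$ over every $a$ in an open set has positive measure. Hence $|B|>0$. Taking $\varepsilon>0$, we obtain an equilibrium with absolutely continuous marginals in which every contract is a kink. By Theorem \ref{main}(4), (c) fails.
\end{proof}

\begin{remark}[economic interpretation]
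Equilibria that are pure in the sense of \cite{CMN} exist whatever the technological constraints on contracts. At a kink there is bunching: a whole continuum of types signs the same contract. When $n_j=n$ and $j$ is regular, this continuum has dimension $k(z)$, which depends only on $Z$ and $g$. Prices do not decide who teams up with whom inside a bunch, and $\Gamma_*$ is the assortative way of doing so.

Suppose that $g=0$ and that some $j\geq2$ is regular. Then $\lambda$ is the shadow price of the constraint, and under the hypotheses of Theorem \ref{main} the solution is unique if and only if $J(\Gamma_*)=0$. Indeed, $\lambda\in N(z)=\{0\}$ off $K$, whereas on $K$ the conditionally independent equilibrium gives $\lambda$ a non-atomic conditional law. So the first order condition used in \cite{P,KP1} is exactly what uniqueness requires.
\end{remark}

\section{Examples and applications}

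The first two subsections extend the applications in \cite[Sections 5.1 and 5.2]{P}. The third shows that the hypotheses of Theorem \ref{main} cannot be weakened in three natural ways.

\subsection{Constrained barycenters on manifolds}

For unconstrained barycenters, existence and uniqueness of Monge solutions were proved in \cite{P} on Hadamard manifolds and in \cite{KP2} on compact manifolds. Existence persists under any compact constraint.

\begin{corollary}
Let $M$ be a complete, connected Riemannian manifold, let $Z\subseteq M$ be compact and $g:Z\to\R$ upper semicontinuous, and let $f_i=-\frac{t_i}2d^2$ with $t_i>0$. If the $\mu_i$ are compactly supported and $\mu_1$ is absolutely continuous, then \eqref{MK} has Monge solutions, and they are weakly dense among all solutions.
\end{corollary}

\begin{proof}
Define $\phi_i$ and $u$ by \eqref{phi} and \eqref{u}. They are locally semiconvex in charts. By \cite{Mc} and \cite[Proposition 4.1]{CMS}, for a.e. $x_1$ the maximizer $\zeta(x_1)$ in \eqref{u} is unique and is not in the cut locus of $x_1$. Off the cut locus, $q=D_zf_1$ corresponds to $t_1\exp_z^{-1}x_1$, so it is smooth and $D_{x_1}q$ is invertible.

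Apply Proposition \ref{nonlinear} to $\pi_1$, with $z$ in small coordinate balls and the $\phi_i$ extended semiconvexly from these balls to $\R^n$. For $\nu$-a.e. $z$ there are two cases. If $\phi_1$ is not differentiable at $z$, then $\mu_1^z$ has no atoms, by (b). Otherwise every $\phi_i$ is differentiable at $z$, by (a), and then $x_i=\exp_z(\nabla\phi_i(z)/t_i)$ \cite{Mc}. Lemma \ref{purify} finishes the proof.
\end{proof}

\subsection{Convex functions of the sum}

Heinich's theorem \cite{H} requires strict convexity. For a convex function $h:\R^n\to\R$, let $S_h$ be the union of the non-trivial segments on which $h$ is affine.

\begin{corollary}
Let $h:\R^n\to\R$ be any convex function and $b(x)=h(\sum_ix_i)$.
\begin{enumerate}
\item If $\mu_1$ is absolutely continuous, then exactly one solution of \eqref{MK} maximizes $\int|\sum_ix_i|^2d\gamma$ among all solutions, and it is a Monge solution.
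\item The solution of \eqref{MK} is unique for all compactly supported marginals with $\mu_1$ absolutely continuous if and only if $|S_h|=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $M_i=B_R(0)$ with $R$ large and $f_i=x_i\cdot z$. Let $Z$ be the convex hull of $\partial h(\overline B_{mR}(0))$ and let $g=-h^*$ on $Z$. Then \eqref{hp} holds and $\lambda=\sum_ix_i$, so (1) follows from Theorem \ref{main}.

The convex function $\tilde h(s)=\max_{z\in Z}\{s\cdot z+g(z)\}$ equals $h$ on $B_{mR}(0)$. As $g$ is concave, $N(z)=\{s:z\in\partial\tilde h(s)\}$. Hence $B=\{x:\sum_ix_i\in S_h\}$. Since $R$ is arbitrary, (2) follows from Theorem \ref{unique}.
\end{proof}

For example, Monge solutions exist when $h$ is an arbitrary norm. For $n\geq2$, $e\neq0$ and $h(s)=(|s-e|+|s+e|)^2$, the set $S_h$ is the segment $[-e,e]$, so the solution is unique. This surplus is not twisted on splitting sets, since $Dh$ vanishes along the interior of that segment.

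\subsection{Surpluses without Monge solutions}

In this subsection $m=n=n_1=n_2=2$. We write $x=(x^1,x^2)$ and $y=(y^1,y^2)$ for the two agents, and $z=(t,s)$.

\begin{proposition}\label{counter}
In each of the following situations, \eqref{MK} can fail to have a Monge solution, although $\mu_2$ is absolutely continuous.
\begin{enumerate}
\item[(a)] $f_1$ and $f_2$ are quadratic, $g=0$, $Z$ is a segment, \textbf{A1}--\textbf{A4} hold, and $\mu_1$ vanishes on all sets of Hausdorff dimension less than $2$.
\item[(b)] $f_1$ and $f_2$ are $C^\infty$, $g=0$, $Z$ is a square, \textbf{A1}--\textbf{A3} hold, and $\mu_1$ is absolutely continuous.
\item[(c)] $f_1$ is bilinear, $f_2$ is $C^{1,\alpha}$ for every $\alpha<1$, \textbf{A2}--\textbf{A4} hold, and $\mu_1$ is absolutely continuous.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we show that under every optimizer $x$ is a function of $y^1$. A Monge solution would then make $y$ a function of $y^1$, which is impossible for an absolutely continuous $\mu_2$.

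(a) Let $f_1=-|x-z|^2$, $f_2=-|y-z|^2$ and $Z=[0,1]\times\{0\}$. For $t=\sum_kd_k2^{-k}$ in binary, put $W(t)=\sum_kd_{k^2}2^{-k}$. Let $\mu_1$ be the law of $(t,W(t))$ for $t$ uniform on $[0,1]$, and let $\mu_2$ be uniform on $[0,1]^2$. A dyadic square of side $2^{-j}$ prescribes at least $2j-\sqrt j$ digits, so its $\mu_1$-measure is at most $2^{-2j+\sqrt j}$. Hence $\mu_1$ vanishes on sets of dimension less than $2$. On the supports, $b=-\frac12(x^1-y^1)^2-(x^2)^2-(y^2)^2$. Every optimizer therefore has $x^1=y^1$, and so $x=(y^1,W(y^1))$.

The other two examples share a construction. Let $\kappa$ be an absolutely continuous probability measure on $[0,1]$. Let $\Psi:\spt\kappa\to\R^2$ be a continuous map such that
\begin{equation}\label{rough}
\text{every convex function on $\R^2$ is differentiable at $\Psi(t)$ for $\kappa$-a.e. $t$.}
\end{equation}
Let $\mu_1$ be uniform on $[0,1]^2$, and let $\mu_2$ be the product of $\kappa$ with the uniform measure on $[0,1]$. By Brenier's theorem there is a convex Lipschitz function $v$ on $[0,1]^2$ with $Dv_\#\mu_1=\Psi_\#\kappa$. Its Legendre transform $\phi$ is Lipschitz on $\R^2$, and $(D\phi\circ\Psi)_\#\kappa=\mu_1$ by \eqref{rough}. Suppose that, on the supports,
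\begin{equation}\label{form}
b(x,y)=\max_{t\in[0,1]}\big\{\ell(x,t)+y^1t-\tfrac12t^2\big\},
\end{equation}
where $\ell(x,t)\le v(x)$ for all $t$, and $\ell(x,t)=x\cdot\Psi(t)-\phi(\Psi(t))$ for $t\in\spt\kappa$. Then $b(x,y)\le v(x)+\frac12(y^1)^2$, with equality exactly when $x\in\partial\phi(\Psi(y^1))$. The coupling $x=D\phi(\Psi(y^1))$ attains equality. So every optimizer does, and by \eqref{rough} it satisfies the same relation.

(b) Construct a Cantor set $C\subset[0,1]$ by removing, at step $k$, a central gap of length $4^{-k}$ from each of the $2^{k-1}$ remaining intervals. Then $|C|=\frac12$. Let $\kappa$ be uniform on $C$. Let $d_k(t)\in\{0,1\}$ record whether $t\in C$ falls left or right at step $k$; under $\kappa$ these are independent fair digits. With $\varepsilon_k=3^{-k^2}$, set
\[
\Psi(t)=(\Psi^1(t),\Psi^2(t))=\Big(\sum_k\varepsilon_kd_k(t),\ \sum_k(-1)^k\varepsilon_kd_k(t)\Big).
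\]
The variables $\Psi^1+\Psi^2$ and $\Psi^1-\Psi^2$ are independent and have no atoms. A convex function of one variable has only countably many corners. By Fubini's theorem, a convex function on $\R^2$ therefore has partial derivatives in both diagonal directions at $\Psi(t)$ for $\kappa$-a.e. $t$. This implies \eqref{rough}.

Let $\theta=\phi\circ\Psi$ on $C$. Fix a smooth, strictly increasing bijection $\eta$ of $[0,1]$ whose derivatives all vanish at the endpoints. Extend each $\rho\in\{\Psi^1,\Psi^2,\theta\}$ across each gap $(a,a')$ by
\[
\rho(t)=\rho(a)+(\rho(a')-\rho(a))\,\eta\Big(\frac{t-a}{a'-a}\Big),
\]
and by constants outside $[0,1]$. These extensions are smooth. To see this, let $\rho_k$ be constant on each interval remaining after step $k$, equal to the value of $\rho$ at its left endpoint, and extended by the same rule. Each $\rho_k$ is smooth, $\rho_k\to\rho$, and $\|\rho_k-\rho_{k-1}\|_{C^l}=O(\varepsilon_k4^{kl})$ is summable for every $l$.

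Now take $Z=[0,1]\times[-1,0]$, $g=0$ and
\[
f_1(x,z)=x\cdot\Psi(t)+x^2s-\theta(t),\qquad f_2(y,z)=y\cdot z-\tfrac12t^2.
\]
Since $\sum_{j>k}\varepsilon_j<\varepsilon_k$, the function $\Psi^1$ is strictly increasing on $[0,1]$. So $D_xf_1=(\Psi^1(t),\Psi^2(t)+s)$ is injective on $Z$, which is \textbf{A2}. Conditions \textbf{A1} and \textbf{A3} are clear. On the supports $x^2+y^2\ge0$, so $s=0$ is optimal. Thus \eqref{form} holds with $\ell=x\cdot\Psi(t)-\theta(t)$. The bound $\ell\le v$ holds on the gaps as well, because there $\ell(x,t)$ is a convex combination of its values at the endpoints.

(c) Let $\kappa$ be uniform on $[0,1]$, let $n_k=2^{k^2}$, and put
\[
W(t)=\sum_{k\geq1}\frac{4^k}{n_k}\operatorname{dist}(n_kt,\mathbb Z),\qquad\omega(t)=\int_0^tW,\qquad\Psi(t)=(t,\omega(t)).
\]
The $k$-th term of $W$ has $\alpha$-H\"older seminorm at most $4^kn_k^{\alpha-1}$, so $\omega\in C^{1,\alpha}$ for all $\alpha<1$.

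The function $W$ is not Lipschitz on any set $A$ of positive measure. Indeed, take an interval of length $1/(2n_k)$ that contains a fixed density point of $A$ and on which the $k$-th term is affine. For large $k$ it contains $t,t'\in A$ with $|t-t'|\ge1/(4n_k)$. The $k$-th term contributes $4^k|t-t'|$ to $|W(t)-W(t')|$. The earlier terms contribute at most a third of this, and the later ones $O(1/n_k)$. So the difference quotients are unbounded.

Consequently $\omega$ agrees with no $C^2$ function on a set of positive measure, and its graph meets every $C^2$ curve in an $\Hd^1$-null set. By Alberti's theorem \cite{Al}, the non-differentiability set of a convex function on $\R^2$ is covered, up to an $\Hd^1$-null set, by countably many $C^2$ curves. Hence \eqref{rough} holds. Take $Z=\Psi([0,1])$, $g=-\phi$ and
\[
f_1(x,z)=x\cdot z,\qquad f_2(y,z)=y^1t+y^2(s-\omega(t))-\tfrac12t^2.
\]
Then \textbf{A2}--\textbf{A4} hold, and $b$ has the form \eqref{form}.
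\end{proof}

Part (b) shows that the smoothness and twist conditions of \cite{KP1}, which suffice when $Z$ has no boundary, do not even give existence of a Monge solution when it has one. Non-degeneracy, which \cite{KP1} removed from the theorem of \cite{P}, is needed again at the kinks.

\end{document}
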